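\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\Ht}{\widetilde{\mathscr{H}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\Lb}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\e}{{\vec e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CT}{CT}
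\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{The Brill--Noether divisors of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14H51, 14C17}

\begin{abstract}
We compute the classes of the Brill--Noether divisors on the Hurwitz stack of degree $k$, genus $g$ covers of $\pp^1$, for all $k\geq 3$ and $g\geq 4$. The coefficients are explicit Vafa--Intriligator sums. For fixed $k\geq 4$, the divisors become proportional as the genus grows, and their slopes tend to $6+4\sin^2(\pi/k)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Hp_{k,g}$ denote the Hurwitz stack of degree $k$ covers of $\pp^1$ by smooth complex curves of genus $g$, and let $\Ht_{k,g}$ be its partial compactification by irreducible nodal covers. The Picard rank conjecture, proved in various ranges in \cite{SF,DP,Mu,LL}, has recently been established in general by Wen \cite{Wen}. For $k\geq 4$ and $g\geq 3$, it says that $\Pic(\Ht_{k,g})\otimes\qq$ has a basis consisting of the Hodge class $\lambda$, the boundary class $\delta$, and a class $a_1$ coming from the Tschirnhausen bundle. With integral coefficients, $\Pic(\Hp_{k,g})$ was found by Bolognesi--Vistoli \cite{BV} for $k=3$ and by Canning--Larson \cite{CL} for $k=4,5$.

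In this paper, we locate the Brill--Noether divisors in these groups. The model is the theorem of Harris--Mumford \cite{HM} and Eisenbud--Harris \cite{EH}: on the moduli space of irreducible stable curves, every Brill--Noether divisor is a multiple of
\begin{equation}\label{EHclass}
(g+3)\lambda-\tfrac{g+1}{6}\,\delta,
\end{equation}
and so has slope $6+12/(g+1)$. Those divisors contain the $k$-gonal locus once $g$ is large compared with $k$, so one cannot simply pull them back.

The Brill--Noether theory of covers $\alpha\colon C\to\pp^1$ was developed in \cite{Pf,JR,L,CPJ,LLV}. It is organized by the splitting type of $\alpha_*L$. Given $\e=(e_1,\dots,e_k)$, put $\O(\e)=\bigoplus\O(e_i)$ and $u(\e)=h^1(\End\O(\e))$. Let $W^\e(\alpha)$ be the locus of line bundles $L$ such that $\alpha_*L$ is $\O(\e)$ or a specialization of it. For general $\alpha$, this locus has dimension $g-u(\e)$ and is empty if $u(\e)>g$ \cite{L}. We call $\e$ a \emph{Brill--Noether type} if
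\[\O(\e)=N\oplus P,\]
where $N$ and $P$ are nonzero balanced bundles and every summand of $P$ has larger degree than every summand of $N$. On a general cover, each component of a variety of special divisors is a component of $W^\e(\alpha)$ for such a type \cite{L,CPJ}. We write
\[r=\operatorname{rank}P,\qquad m=\deg P,\qquad \chi=\chi(\O(\e)).\]

When $u(\e)=g+1$, the covers with $W^\e(\alpha)\neq\varnothing$ are expected to form a divisor. Pushing forward the universal degeneracy class gives a codimension one cycle $D_\e$ supported on the locus of these covers (Definition \ref{defD}). We call it the \emph{Brill--Noether divisor} of type $\e$. Classes of Maroni and syzygy divisors on Hurwitz spaces have been computed in \cite{GK,DP2,F}, and the divisor of covers of genus $2k-1$ with a second pencil of degree $k$ appears in \cite{FK}. To our knowledge, the class of $D_\e$ was not known in general.

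To state the answer, define for a symmetric polynomial $\varphi(z_1,\dots,z_r)$
\begin{equation}\label{bracket}
\langle\varphi\rangle=\frac{1}{k^r}\sum_{\{z_1,\dots,z_r\}}\ \prod_{i<j}|z_i-z_j|^2\cdot(z_1\cdots z_r)^{\chi-r}\,\varphi(z_1,\dots,z_r),
\end{equation}
where the sum is over sets of $r$ distinct solutions of $z^k=(-1)^{r-1}$. Let $p_j=\sum_i z_i^j$, and set
\[A=\Big\langle \frac{p_1^4+3p_2^2-4p_1p_3}{12}\;p_1^{g-3}\Big\rangle,\qquad B=\Big\langle \frac{p_1^4-p_2^2}{4}\;p_1^{g-3}\Big\rangle.\]
The two fractions are $s_{2,2}$ and $s_2s_{1,1}$ in terms of Schur polynomials. Sums of the form \eqref{bracket} are those of the Vafa--Intriligator formula for the Grassmannian $G(r,k)$.

\begin{thm}\label{main}
Let $k\geq 3$ and $g\geq 4$, and let $\e$ be a Brill--Noether type with $u(\e)=g+1$.
\begin{enumerate}
\item In $\Pic(\Ht_{k,g})\otimes\qq$, we have
\[[D_\e]=(9A-B)\,\lambda-A\,\delta+\frac{(g+1)B-3(g-3)A}{k}\,a_1.\]
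\item The cycle $D_\e$ is effective. It contains every codimension one component of the locus $\{W^\e(\alpha)\neq\varnothing\}$ over whose general point $W^\e(\alpha)$ is finite. If $r=2$ or $r=k-2$, all codimension one components have this property.
\end{enumerate}
\end{thm}

In particular, all the classes $[D_\e]$ lie in one plane, which is spanned by \eqref{EHclass} and $k\lambda-(g+1)a_1$. This is the Hurwitz space counterpart of the proportionality found by Eisenbud and Harris.

\begin{rem}
We do not prove that $D_\e$ is reduced or irreducible. For $3\leq r\leq k-3$, we also do not rule out a divisor over which $W^\e(\alpha)$ has positive dimension and whose coefficient in $D_\e$ is zero. For $r=1$ we have $A=B=0$, so $[D_\e]=0$; the case $r=k-1$ is Serre dual to this one.
\end{rem}

Proportionality itself reappears in large genus, along a ray that depends on the gonality.

\begin{cor}\label{limit}
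Fix $k\geq 4$ and put $\sigma=\sin^2(\pi/k)$. There is a constant $c<1$ such that the following holds for all large $g$ and all types $\e$ as in Theorem \ref{main} with $2\leq r\leq k-2$. The divisor $D_\e$ meets $\Hp_{k,g}$, the number $A$ is positive, and
\[\frac{1}{A}[D_\e]=(6+4\sigma)\,\lambda-\delta+\frac{12-4(g+1)\sigma}{k}\,a_1\]
up to an error $O(c^g)$ in the coefficients of $\lambda$ and $a_1$.
\end{cor}

In the degrees treated by Canning--Larson, the sums can be evaluated exactly.

\begin{cor}\label{low}
Let $\e$ be as in Theorem \ref{main}, with $2\leq r\leq k-2$.
\begin{enumerate}
\item If $k=4$, then $g$ is odd and
\[[D_\e]=2^{(g-5)/2}\Big(8\lambda-\delta-\frac{g-5}{2}\,a_1\Big).\]
\item If $k=5$, then, with $F_0=0,F_1=1,\dots$ the Fibonacci numbers,
\[[D_\e]=(9F_{g-4}-F_{g-3})\,\lambda-F_{g-4}\,\delta+\frac{(g+1)F_{g-3}-3(g-3)F_{g-4}}{5}\,a_1.\]
\end{enumerate}
These formulas also determine the classes in the integral Picard groups of $\Hp_{4,g}$ and $\Hp_{5,g}$.
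\end{cor}

Here is an outline of the paper. Section \ref{stacks} introduces the stacks and the cycle $D_\e$. Section \ref{bundles} gives a constant term formula for splitting loci of Brill--Noether type. In Section \ref{smooth}, we push this formula forward from the universal Jacobian, which gives the coefficients of $\lambda$ and $a_1$. In Section \ref{nodal}, a pencil on an elliptic K3 surface supplies the coefficient of $\delta$, proving Theorem \ref{main}(1). Section \ref{effective} proves Theorem \ref{main}(2), and Section \ref{sums} proves the corollaries.

\section{Hurwitz stacks}\label{stacks}
We work over $\mathbb{C}$, and Chow groups have rational coefficients. Let $\Ht^\dagger_{k,g}$ be the stack of degree $k$ maps $\alpha\colon C\to\pp^1$, where $C$ is an integral nodal curve of arithmetic genus $g$. Let $\Hp^\dagger_{k,g}$ be the open substack where $C$ is smooth. The stacks of the introduction are the quotients of these by $\PGL_2$. Since $\PGL_2$ has no characters and has finite Picard group, the quotient maps induce isomorphisms on rational Picard groups. We therefore carry out all calculations on $\Ht^\dagger_{k,g}$.

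This stack is smooth and irreducible of dimension $b=2g+2k-2$; see \cite{DP}. Covers with $n$ nodes form a locus of dimension $b-n$. A cover with one node is obtained from a cover of genus $g-1$ by gluing two points of a fiber. Because $\Hp^\dagger_{k,g-1}$ is irreducible and its general member has monodromy group $S_k$, the boundary has exactly one divisorial component $\Delta$.

Write $f\colon\mathscr{C}\to\Ht^\dagger_{k,g}$ for the universal curve, and put $\omega=c_1(\omega_f)$ and $h=\alpha^*c_1(\O_{\pp^1}(1))$. Note that $h^2=0$. We set
\[\lambda=c_1(f_*\omega_f),\qquad \kappa=f_*(\omega^2)=12\lambda-\delta,\qquad \zeta=f_*(\omega h),\qquad a_1=\tfrac12\zeta.\]
The branch divisor has class $\alpha_*(\omega+2h)$, which is twice the first Chern class of the Tschirnhausen bundle. Hence our $a_1$ agrees with the class $a_1$ of \cite{CL}.

Let $q\colon\overline{J}\to\Ht^\dagger_{k,g}$ be the compactified Jacobian of rank one torsion-free sheaves with Euler characteristic $\chi$. It is proper and flat of relative dimension $g$ \cite{AIK,AK}. Let $\B$ be the smooth stack of rank $k$ bundles on $\pp^1$ with Euler characteristic $\chi$. We tacitly replace $\B$ by a large open substack of finite type. Let $\Sigma_\e\subset\B$ be the closure of the point $\O(\e)$; it has codimension $u(\e)$.

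The rule $L\mapsto\alpha_*L$ defines a map $\Phi$ from $\overline J$ to the $\mathbb{G}_m$-rigidification of $\B$. The rigidification is again smooth, and $\Sigma_\e$ descends to it. Whenever a Poincar\'e sheaf exists, $\Phi$ lifts to $\B$. For a nodal cover, we use $W^\e(\alpha)$ to denote the fiber of $\Phi^{-1}(\Sigma_\e)$.

\begin{definition}\label{defD}
Suppose $u(\e)=g+1$. Let $Z_\e=q(\Phi^{-1}(\Sigma_\e))$, a closed substack of $\Ht^\dagger_{k,g}$, and let $\Phi^!$ denote refined pullback. We define
\[D_\e=q_*\Phi^![\Sigma_\e]\in A_{b-1}(Z_\e).\]
\end{definition}

We will see in Lemma \ref{pencil} that $Z_\e$ is a proper substack, as also follows from \cite{L}. Thus $D_\e$ is a well-defined integral combination of the codimension one components of $Z_\e$. These components are $\PGL_2$-invariant, so $D_\e$ descends to $\Ht_{k,g}$.

\section{Vector bundles on $\pp^1$}\label{bundles}
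Fix a Brill--Noether type $\e$. Since $P$ and $N$ are balanced and $\Hom(P,N)=0$, we have
\begin{equation}\label{u}
u(\e)=-\chi(P^\vee\otimes N)=r(r-\chi)+km.
\end{equation}
Let $\E$ be the universal bundle on $\pp^1\times\B$, and let $\pi$ be the projection to $\B$. Let $\rho\colon\Qu\to\B$ be the relative Quot scheme of subsheaves of $\E$ of rank $r$ and degree $m$.

\begin{lem}\label{quot}
The stack $\Qu$ is smooth and irreducible, and $\rho$ is birational onto $\Sigma_\e$.
\end{lem}
\begin{proof}
Consider the stack of short exact sequences of coherent sheaves on $\pp^1$ with fixed ranks and degrees. It is a vector bundle stack over a product of two stacks of coherent sheaves, so it is smooth and irreducible. It contains $\Qu$ as an open substack. At the general point, the subsheaf is $P$ and the quotient is $N$, and the sequence splits. Finally, $P$ is the only subsheaf of $N\oplus P$ with rank $r$ and degree $m$.
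\end{proof}

Put $\Psi=\prod_{i\neq j}(1-z_i/z_j)$. Given integers $m_1,\dots,m_r$ with sum $m$, write $\chi_i=\chi-km_i$. For a power series $F$ in $z_1,\dots,z_r$, which may depend on the $m_i$, define
\begin{equation}\label{I}
I(F)=\frac{(-1)^{(r-1)m}}{r!}\sum_{m_1+\dots+m_r=m}\CT\Big(\Psi\cdot\prod_i z_i^{\chi_i-r}\cdot F\Big),
\end{equation}
where $\CT$ is the constant term. A summand vanishes if some $\chi_i\geq 2r$, so the sum is finite. If $\varphi$ is a homogeneous symmetric polynomial of degree $u(\e)$ not depending on the $m_i$, then
\begin{equation}\label{Ibracket}
I(\varphi)=\langle\varphi\rangle.
\end{equation}
Indeed, $\Psi\varphi\prod z_i^{\chi-r}$ is homogeneous of degree $km$ by \eqref{u}. Average each variable over the solutions of $z^k=(-1)^{r-1}$. This kills all monomials except those of the form $\prod z_i^{km_i}$, which average to $(-1)^{(r-1)m}$. On the unit circle we have $\Psi=\prod_{i<j}|z_i-z_j|^2$, and \eqref{Ibracket} follows.

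The next statement is a version in families of the Vafa--Intriligator formula. The proof follows the localization method of Marian--Oprea \cite{MO}; see also \cite{BCK}. We write $c_z=\sum c_jz^j$ for the Chern polynomial.

\begin{prop}\label{VI}
In $A^*(\B)$, we have
\[[\Sigma_\e]=I\Big(\prod_{i=1}^r c_{z_i}\big(-R\pi_*\E(-m_i)\big)\Big).\]
\end{prop}
\begin{proof}
We first reduce to split bundles. The strata of $\B$ are the stacks $\mathrm{B}\Aut(E)$ for $E=\bigoplus_{a=1}^k\O(d_a)$. Let $T\subset\Aut(E)$ be the diagonal torus, with weights $w_1,\dots,w_k$. The Chow ring of the stratum embeds in $A^*(\mathrm{B}T)=\qq[w_1,\dots,w_k]$. The normal bundle $H^1(\End E)$ has weights $w_a-w_{a'}$ with $a\neq a'$, so its top Chern class is not a zero divisor. By excision and induction on the strata, a class on $\B$ vanishes if its pullback to every such $\mathrm{B}T$ vanishes.

By Lemma \ref{quot}, the pullback of $[\Sigma_\e]$ to $\mathrm{B}T$ is the equivariant integral of the virtual class of the Quot scheme of $E$. The virtual tangent space at $S\subset E$ is $\RHom(S,E/S)$. We apply virtual localization \cite{GP}. A fixed component is given by a set $K\subset\{1,\dots,k\}$ of size $r$ and degrees $m_a\leq d_a$ for $a\in K$ with sum $m$. It is the product $\prod_{a\in K}\pp^{d_a-m_a}$ parametrizing sums of subsheaves $\O(m_a)\subset\O(d_a)$. Let $x_a+w_a$ be the hyperplane class of the factor indexed by $a$. The inverse Euler class of the virtual normal bundle is
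\[\prod_{a\neq a'\in K}(x_a-x_{a'})^{m_{a'}-m_a+1}\ \prod_{a\in K}\ \prod_{a'\neq a}(x_a+w_{a'})^{-(d_{a'}-m_a+1)}.\]
The first product equals $(-1)^{(r-1)m}\prod_{a\neq a'}(x_a-x_{a'})$. Define
\[R_n(x)=\prod_{a=1}^k(x+w_a)^{-(d_a-n+1)}=x^{-(\chi-kn)}\,c_{1/x}\big(-R\pi_*E(-n)\big).\]
Integration over $\pp^{d_a-m_a}$ is a residue at $x_a=-w_a$. Thus the integral equals
\begin{equation}\label{res}
\frac{(-1)^{(r-1)m}}{r!}\sum_{a(1),\dots,a(r)}\ \sum_{m_1+\dots+m_r=m}\ \operatorname*{Res}_{x_i=-w_{a(i)}}\ \prod_{i\neq j}(x_i-x_j)\prod_iR_{m_i}(x_i)\,dx_i,
\end{equation}
where the indices $a(i)$ are distinct. Terms with some $m_i>d_{a(i)}$ contribute zero.

We claim that allowing repeated indices does not change \eqref{res}. Suppose $a(1)=a(2)$. Then $y=\prod_a(x+w_a)$ is a local coordinate at the common pole, and $R_n=y^nR_0$. Fix $m_3,\dots,m_r$, and write the integrand as $y_1^{m_1}y_2^{m_2}G(y_1,y_2)\,dy_1dy_2$. The sum of the residues over $m_1$ and $m_2$ is a coefficient of the Laurent series $G(y,y)$. This series is zero because of the factor $x_1-x_2$, which proves the claim.

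We may therefore sum over all finite poles in each variable. This extracts the coefficient of $\prod x_i^{-1}$ in the expansion at infinity. Substituting $z_i=1/x_i$ gives the stated formula.
\end{proof}

\section{Smooth covers}\label{smooth}
In this section, we compute $[D_\e]$ on $\Hp^\dagger_{k,g}$. An identity in the rational Picard group can be checked after an alteration. So we may work over a smooth variety $S$ on which $f\colon C\to S$ has a section. Let $q\colon J\to S$ be the Picard scheme of line bundles with Euler characteristic $\chi$, and let $\Lb$ be a Poincar\'e bundle. We use the letters $f$ and $q$ also for their base changes.

\subsection{Integration over the Jacobian}
Define a class $\xi$ of degree zero on the fibers of $f$ by
\[c_1(\Lb)=\xi+\tfrac12\omega+\tfrac{\chi}{k}h.\]
The formula of Proposition \ref{VI} is unchanged when $\Lb$ is twisted by a line bundle from $J$. It is polynomial in the twist, so rational twists are allowed as well. We may thus assume $f_*(\xi h)=0$. Set
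\[\theta=-\tfrac12f_*(\xi^2),\qquad x=f_*(h\xi^2),\qquad y=f_*(\xi^3),\qquad w=f_*(\xi^4).\]
The \emph{weight} of a product of classes $f_*(\xi^ah^i\omega^j)$ is its total degree in $\xi$. The following lemma uses the familiar weight argument for abelian schemes \cite{DM}.

\begin{lem}\label{gauss}
A product of weight other than $2g$ is killed by $q_*$. Moreover,
\begin{align*}
q_*(e^\theta)&=1, & q_*(xe^\theta)&=-\zeta,\\
q_*(we^\theta)&=3\kappa+\tfrac{12}{k}\zeta, & q_*(y^2e^\theta)&=15\kappa-\tfrac{36(g-2)}{k}\zeta.
\end{align*}
\end{lem}
\begin{proof}
The map $L\mapsto L^{2k}\otimes\omega_f^{-k}\otimes\alpha^*\O(-2\chi)$ from $J$ to $\Pic^0_{C/S}$ is finite flat of degree $(2k)^{2g}$. It pulls the normalized Poincar\'e class back to $2k\xi$. So it suffices to prove the lemma on $\Pic^0_{C/S}$, with $\xi$ the Poincar\'e class satisfying $f_*(\xi h)=0$. There we have $[n]^*\xi=n\xi$ and $[n]_*[n]^*=n^{2g}$, which gives the first assertion. On each fiber, $\theta$ is numerically the theta divisor. Hence $q_*e^\theta=q_*\theta^g/g!=1$.

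Now base change to $C\times_SC$. Index its factors by $1,2$ and the universal curve by $0$. Put
\[G_{ij}=\Delta_{ij}-\tfrac1k(h_i+h_j)\quad(i\neq j),\qquad G_{ii}=-\omega_i-\tfrac2kh_i,\]
where $\Delta_{ij}$ is the diagonal. For $t_1,t_2\in k\zz$, the divisor class $\gamma=t_1G_{01}+t_2G_{02}$ has degree zero on the fibers of $f$ and satisfies $f_*(\gamma h)=0$. Translation by $\gamma$ therefore sends $\xi$ to $\xi+\gamma$. It sends $\theta$ to
\[\theta-t_1\xi_1-t_2\xi_2-\tfrac12\sum_{i,j=1}^2t_it_jG_{ij}.\]
Since $q_*$ is invariant under translation, we obtain
\[q_*\big(e^{\theta-t_1\xi_1-t_2\xi_2}\big)=\exp\Big(\tfrac12\sum_{i,j=1}^2t_it_jG_{ij}\Big).\]
Comparing coefficients in $t_1$ and $t_2$ gives
\[q_*(\xi_1^2e^\theta)=G_{11},\qquad q_*(\xi_1^4e^\theta)=3G_{11}^2,\qquad q_*(\xi_1^3\xi_2^3e^\theta)=6G_{12}^3+9G_{11}G_{12}G_{22}.\]
Using $\Delta_{12}^2=-\omega_1\Delta_{12}$ and $h^2=0$, the classes $h_1G_{11}$, $G_{11}^2$, $G_{12}^3$ and $G_{11}G_{12}G_{22}$ push forward (from $C$ or $C\times_SC$) to
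\[-\zeta,\qquad \kappa+\tfrac4k\zeta,\qquad \kappa+\tfrac6k\zeta,\qquad \kappa+\tfrac{4-4g}{k}\zeta.\]
The remaining formulas follow.
\end{proof}

\subsection{The class on $\Hp^\dagger_{k,g}$}
We need one identity for the operator $I$, which comes from integration by parts.

\begin{lem}\label{parts}
We have $I\big(p_1^{g-1}\sum_i\chi_iz_i^2\big)=-I\big(p_1^{g+1}+(g-1)p_3p_1^{g-2}\big)$.
\end{lem}
\begin{proof}
Let $M=\Psi\,p_1^{g-1}\prod z_i^{\chi_i-r}$. The constant term of $\sum_iz_i\partial_i(z_i^2M)$ is zero. We have $z_i\partial_i\log\Psi=\sum_{j\neq i}\frac{z_i+z_j}{z_i-z_j}$, and so
\[\sum_iz_i^3\partial_i\log\Psi=\sum_{i<j}(z_i+z_j)^2=(r-2)p_2+p_1^2.\]
It follows that
\[\sum_iz_i\partial_i(z_i^2M)=M\Big(\sum_i(\chi_i-r+2)z_i^2+(r-2)p_2+p_1^2+(g-1)\frac{p_3}{p_1}\Big).\]
The multiples of $(r-2)p_2$ cancel. Summing over the $m_i$ gives the lemma.
\end{proof}

\begin{prop}\label{open}
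On $\Hp^\dagger_{k,g}$, we have $[D_\e]=(9A-B)\lambda+\frac1k\big((g+1)B-3(g-3)A\big)a_1$.
\end{prop}
\begin{proof}
By Grothendieck--Riemann--Roch,
\[\ch Rf_*\Lb(-m_i)=f_*\Big(e^{\xi}\big(1+\tfrac{\chi_i}{k}h\big)\big(1-\tfrac{1}{24}\omega^2+\cdots\big)\Big),\]
where the last factor is an even series in $\omega$. Define the \emph{excess} of a monomial to be twice its codimension minus its weight. The class $f_*(\xi^ah^i\omega^{2j})$ has excess $a+2i+4j-2$, which is nonnegative when the codimension is positive. By Lemma \ref{gauss}, a monomial of codimension $g+1$ is killed by $q_*$ unless its excess is $2$. So we may discard all classes of excess greater than $2$. Recalling that $f_*(\xi h)=0$, we are left with
\[\ch_1=-\theta-\tfrac{\kappa}{24},\qquad \ch_2=\tfrac{y}{6}+\tfrac{\chi_i}{2k}x,\qquad \ch_3=\tfrac{w}{24}.\]
Since $c_z(-V)=\exp(-\ch_1z+\ch_2z^2-2\ch_3z^3+\cdots)$, the part of $\prod_ic_{z_i}(-Rf_*\Lb(-m_i))$ with excess $2$ is
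\[e^{p_1\theta}\Big(\frac{\kappa}{24}p_1+\frac{y^2}{72}p_2^2-\frac{w}{12}p_3+\frac{x}{2k}\sum_i\chi_iz_i^2\Big).\]
In the four terms, only the powers $\theta^g$, $\theta^{g-3}$, $\theta^{g-2}$ and $\theta^{g-1}$ respectively survive $q_*$. Put
\[n_1=\langle p_1^{g+1}\rangle,\qquad n_2=\langle p_2^2p_1^{g-3}\rangle,\qquad n_3=\langle p_3p_1^{g-2}\rangle.\]
Combining Proposition \ref{VI}, Lemmas \ref{gauss} and \ref{parts}, and \eqref{Ibracket}, we find
\begin{align*}
[D_\e]&=\frac{\kappa}{24}n_1+\Big(\frac{5\kappa}{24}-\frac{(g-2)\zeta}{2k}\Big)n_2-\Big(\frac{\kappa}{4}+\frac{\zeta}{k}\Big)n_3+\frac{\zeta}{2k}\big(n_1+(g-1)n_3\big)\\
&=\frac{n_1+5n_2-6n_3}{2}\,\lambda+\frac{n_1-(g-2)n_2+(g-3)n_3}{k}\,a_1.
\end{align*}
Here we used $\kappa=12\lambda$ and $\zeta=2a_1$. Finally, substitute $12A=n_1+3n_2-4n_3$ and $4B=n_1-n_2$.
\end{proof}

\section{Nodal covers}\label{nodal}
We find the coefficient of $\delta$ from a complete curve that misses $Z_\e$. On the moduli space of curves, a pencil on a K3 surface of Picard rank one plays this role, by Lazarsfeld's theorem \cite{Laz,FP}. For covers, the appropriate surfaces are the elliptic K3 surfaces used by Farkas--Feyzbakhsh--Rojas.

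By \cite[Proposition 3.1]{FFR}, there is a K3 surface $X$ with $\Pic(X)=\zz H\oplus\zz E$, where $H$ is ample, $E$ is a smooth elliptic curve, and
\[H^2=2g-2,\qquad H\cdot E=k,\qquad E^2=0.\]
Let $\epsilon\colon X\to\pp^1$ be the fibration given by $|E|$. It restricts to a degree $k$ cover $\alpha$ on each integral curve $C\in|H|$. The next lemma is essentially the necessary condition behind \cite[Theorem 1.4(b)]{FFR}, which is obtained there from stability conditions. We give a direct proof in the form we need, following \cite{Laz}.

\begin{lem}\label{LM}
Let $C\in|H|$ be integral, and let $L$ be a rank one torsion-free sheaf on $C$. If $\alpha_*L$ has a subsheaf $P'$ of rank $r\geq 1$ and degree $m$, then $r(r-\chi(L))+km\leq g$.
\end{lem}
\begin{proof}
Replacing $L$ by the image of $\epsilon^*P'\to L$ does not increase $\chi(L)$, so we may assume this map is surjective. Its kernel $F$ is a vector bundle with Mukai vector $v=(r,\,mE-H,\,r-\chi(L))$. Hence
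\[v^2=2g-2-2\big(r(r-\chi(L))+km\big).\]
A simple sheaf on a K3 surface has $v^2\geq-2$, so it suffices to show that $F$ is simple.

On the generic fiber $X_\eta$ of $\epsilon$, the bundle $F_\eta$ is a subsheaf of $\O^{\oplus r}$ of degree $-k$. It has no sections, because $P'\to\alpha_*L$ is injective. A degree zero subsheaf of a trivial bundle is trivial. So every nonzero subsheaf of $F_\eta$ has negative degree. Every divisor on $X$ has degree divisible by $k$ on $X_\eta$. Thus every nonzero subsheaf of $F$ has degree at most $-k$ on $X_\eta$.

If $F$ were not simple, subtracting an eigenvalue from a nonscalar endomorphism would give an endomorphism with nonzero kernel and nonzero image. Both are subsheaves of $F$, so $\deg F_\eta\leq-2k$. This is a contradiction.
\end{proof}

\begin{lem}\label{pencil}
A general pencil in $|H|$ defines a map $\pp^1\to\Ht^\dagger_{k,g}$ whose image is disjoint from $Z_\e$. On this curve, $\lambda$, $\delta$ and $a_1$ have degrees $g+1$, $6g+18$ and $k$. In particular, $Z_\e$ does not contain $\Delta$.
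\end{lem}
\begin{proof}
An isotropic class on $X$ has degree divisible by $k$ or by $g-1$ with respect to $H$. Both numbers are at least $3$, and $H$ is primitive and ample. So $H$ is very ample by \cite{SD}.

A curve contracted by $\epsilon$ has class a multiple of $E$, so all fibers of $\epsilon$ are integral. Every other curve has degree at least $k$ over $\pp^1$. Hence a non-integral member of $|H|$ contains a fiber. A fiber is not a line, so containing a given fiber imposes at least three conditions on $|H|$. The non-integral members therefore have codimension at least two. It follows that a general pencil consists of integral curves with at most one node. It misses $Z_\e$ by Lemmas \ref{quot} and \ref{LM}, together with \eqref{u}.

The total space $Y$ of the pencil is the blowup of $X$ at $2g-2$ points. We have $\deg\lambda=\chi(\O_Y)+g-1=g+1$ and $\deg\delta=\chi_{\mathrm{top}}(Y)+4(g-1)=6g+18$. The class $\omega$ is $2H$ minus the exceptional divisors, and $h=E$. So $\deg\zeta=2k$.
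\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The boundary has only one divisorial component. By excision, $[D_\e]$ is the class in Proposition \ref{open} plus $t\delta$ for some $t\in\qq$. Intersecting with the pencil of Lemma \ref{pencil} gives
\[0=(9A-B)(g+1)+\big((g+1)B-3(g-3)A\big)+t(6g+18)=(A+t)(6g+18).\]
Thus $t=-A$.
\end{proof}

\section{Effectivity}\label{effective}
Let $\Gamma$ be a codimension one component of $Z_\e$. By Lemma \ref{pencil}, its general point is a smooth cover $\alpha\colon C\to\pp^1$. The locus $W^\e(\alpha)$ might have positive dimension, so we must control an excess intersection. We do this by enlarging the Jacobian to a space of elementary modifications that is smooth over $\B$.

\subsection{Elementary modifications}
If $\alpha$ is unramified over $t\in\pp^1$, the fiber of $\alpha_*L$ at $t$ is the direct sum of the lines $L_v$ for $v\in\alpha^{-1}(t)$.

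\begin{lem}\label{points}
There are points $v_1,\dots,v_n\in C$, in distinct unramified fibers, with the following property. Let $L$ be any line bundle with $\chi(L)=\chi$. If $\varphi\in H^0(\End(\alpha_*L)\otimes\omega_{\pp^1})$ preserves each of the lines $L_{v_j}$, then $\varphi=0$.
\end{lem}
\begin{proof}
Suppose $\varphi$ preserves $L_v$ for infinitely many $v$. The condition is closed in $v$, so it holds for all $v$ in unramified fibers. Then $\varphi$ is $\O_C$-linear, so it lies in $H^0(C,\alpha^*\omega_{\pp^1})=0$. Thus a nonzero $\varphi$ preserves only finitely many of the lines. The pairs $(L,\varphi)$, with $\varphi\neq0$ taken up to scalars, form a scheme of finite type. Imposing the condition at one more general point lowers the dimension of any nonempty closed subset of it. After finitely many steps, nothing remains.
\end{proof}

\begin{prop}\label{nonneg}
The coefficient of $\Gamma$ in $D_\e$ is nonnegative. It is positive if $W^\e(\alpha)$ is finite.
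\end{prop}
\begin{proof}
Choose a smooth curve $S\to\Hp^\dagger_{k,g}$ that meets $Z_\e$ only at $\alpha$ and is transverse to $\Gamma$ there. After passing to an \'etale neighborhood, the points $v_j$ extend to sections lying over the constants $t_j=\alpha(v_j)$. Let $J\to S$ be the Picard scheme, with Poincar\'e bundle $\Lb$, and let $J_0$ be its fiber over $\alpha$. The coefficient of $\Gamma$ is the degree of $\Phi^![\Sigma_\e]$. This is a zero cycle on the projective scheme $W=\Phi^{-1}(\Sigma_\e)$, which is supported in $J_0$. If $W$ is finite, the intersection is proper and nonempty, so the degree is positive.

In general, put $\Lb'=\Lb(\sum v_j)$. Let $Y\to J$ parametrize the choices of a rank one quotient of $(\alpha_*\Lb')|_{t_j}$ for each $j$. Taking the kernel of the map from $\alpha_*\Lb'$ to these quotients defines $\Phi'\colon Y\to\B$. The quotients $\Lb'|_{v_j}$ give a section $\iota\colon J\to Y$ with $\Phi'\circ\iota=\Phi$. Along $J_0$, the normal bundle of $\iota$ is
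\[\mathcal{N}=\bigoplus_j\ \bigoplus_{v\in\alpha^{-1}(t_j),\ v\neq v_j}\mathcal{H}om(\Lb'_v,\Lb'_{v_j}).\]
This is a sum of algebraically trivial line bundles, so it is nef.

At a point $\iota(L)$ with $L\in J_0$, the differential of $\Phi'$ restricts to a map $\mathcal{N}|_L\to H^1(\End\alpha_*L)$. It is the coboundary map, where $\mathcal{N}|_L$ is viewed as a space of principal parts with simple poles at the $t_j$. By Serre duality, the annihilator of its image consists of the $\varphi$ that preserve every $L_{v_j}$. By Lemma \ref{points}, the differential is surjective. Hence $\Phi'$ is smooth near $\iota(J_0)$.

It follows that $Y_\e=\Phi'^{-1}(\Sigma_\e)$ has pure codimension $g+1$ near $\iota(J_0)$, and that $\Phi^![\Sigma_\e]=\iota^![Y_\e]$. This class is the intersection of the normal cone of $W$ in $Y_\e$ with the zero section of the normal bundle of $\iota$. We now use the positivity theorem of Fulton--Lazarsfeld \cite{FL}, \cite[Section 8.2]{PAG}: in a nef bundle of rank $n$ on a projective variety, a cone of dimension $n$ meets the zero section in a class of nonnegative degree. Applying this to each component of the normal cone completes the proof.
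\end{proof}

\subsection{Rank two}
When $r=2$, the line bundles give curves on Hirzebruch surfaces, and we can count dimensions.

\begin{lem}\label{two}
If $r=2$, then $W^\e(\alpha)$ is finite for a general $\alpha\in\Gamma$.
\end{lem}
\begin{proof}
Suppose a cover factors as $C\to C'\to\pp^1$, where the first map has degree $n\geq2$ and the second has branch divisor of degree $b'\geq2$. Such covers form a locus of dimension at most $b'+(b-nb')\leq b-2$. So we may restrict attention to smooth covers that do not factor.

Consider a triple $(\alpha,L,P')$ with $P'\subset\alpha_*L$ of rank $2$ and degree $m$. Let $L'\subset L$ be the image of $\alpha^*P'$, and let $\ell$ be its colength. The quotient $L'$ defines a map from $C$ to the Hirzebruch surface $Y=\pp(P')$. Its image is not a section and $\alpha$ does not factor, so the map is birational onto its image. By \eqref{u},
\[-K_Y\cdot C=2(\chi+g-1-\ell)+k(2-m)=b+3-g-2\ell.\]
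A family of integral curves of geometric genus $g$ on a smooth surface has dimension at most $h^0$ of the normal sheaf modulo torsion of the normalization map of its general member \cite[Chapter XXI, Section 9]{ACG}. This is at most $\max\{g,\,-K_Y\cdot C+g-1\}$. The group $\Aut(Y/\pp^1)$ has dimension at least $3$, and it acts on our curves with finite stabilizers because $k\geq3$.

If $-K_Y\cdot C\leq0$, the covers that arise have at most $g-3$ moduli, so they do not fill $\Gamma$. Otherwise, allowing $\ell$ parameters for $L/L'$, the triples have at most
\[(b+2-2\ell)-3+\ell\leq b-1\]
moduli. Since $\dim\Gamma=b-1$, only finitely many lie over a general point of $\Gamma$. The lemma now follows from Lemma \ref{quot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Combine Proposition \ref{nonneg} and Lemma \ref{two}. The case $r=k-2$ reduces to $r=2$ by the involution $L\mapsto\omega_C\otimes L^\vee$, since $\alpha_*(\omega_C\otimes L^\vee)\cong(\alpha_*L)^\vee\otimes\omega_{\pp^1}$.
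\end{proof}

\section{Large genus and low degree}\label{sums}
It remains to evaluate $A$ and $B$. Their summands in \eqref{bracket} are homogeneous of degree $km$. So they do not change when all the $z_i$ are multiplied by the same $k$th root of unity.

\subsection{Large genus}
\begin{proof}[Proof of Corollary \ref{limit}]
A set of $r$ roots maximizing $|p_1|$ must consist of the $r$ roots with the largest projections in the direction of $p_1$. So the maximum is attained exactly by the $k$ sets of consecutive roots. These contribute equally, and one of them is
\[z_j=e^{\pi i(r+1-2j)/k}\qquad(1\leq j\leq r),\]
for which $z_1\cdots z_r=1$. Write $[n]=\sin(n\pi/k)/\sin(\pi/k)$. At this point, the hook-content formula gives
\[p_1=[r],\qquad s_{2,2}=\frac{[r-1][r]^2[r+1]}{[2]^2[3]},\qquad s_2s_{1,1}=\frac{[r-1][r]^2[r+1]}{[2]^2}.\]
All three numbers are positive when $2\leq r\leq k-2$. The other terms of $A$ and $B$ are exponentially smaller in $g$, uniformly in $\chi$. Hence $A>0$ for large $g$, and $B/A$ converges exponentially fast to $[3]=3-4\sigma$, which does not depend on $r$. Substituting in Theorem \ref{main}(1) gives the formula.

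For $k\geq4$ and $g\geq3$, the two divisors of non-simply branched covers have independent classes in $\Pic(\Hp_{k,g})\otimes\qq$, and these classes are combinations of $\lambda$ and $a_1$; see \cite[Proposition 2.15]{DP} and \cite[Section 1]{F}. So $\lambda$ and $a_1$ are independent there. Since $9A-B>0$ for large $g$, the divisor $D_\e$ meets $\Hp_{k,g}$.
\end{proof}

\subsection{Tetragonal and pentagonal covers}
\begin{proof}[Proof of Corollary \ref{low}]
By Serre duality, we may assume $r=2$. Every pair of roots can be rotated to one with $z_1z_2=1$. For such a pair, $|z_1-z_2|^2=4-p_1^2$, $s_{2,2}=1$ and $s_2s_{1,1}=p_1^2-1$.

Suppose $k=4$. Then $g$ is odd by \eqref{u}. Four pairs rotate to $p_1=\sqrt2$, and the other two have $p_1=0$. Thus $A=B=\frac{4\cdot2}{16}\,2^{(g-3)/2}=2^{(g-5)/2}$.

Suppose $k=5$. Five pairs rotate to each of $p_1=\tau_\pm=(1\pm\sqrt5)/2$. We have $\tau_\pm^2-1=\tau_\pm$ and $4-\tau_\pm^2=\pm\sqrt5/\tau_\pm$. Therefore
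\[A=\frac{\tau_+^{g-4}-\tau_-^{g-4}}{\sqrt5}=F_{g-4},\qquad B=\frac{\tau_+^{g-3}-\tau_-^{g-3}}{\sqrt5}=F_{g-3}.\]
Now apply Theorem \ref{main}(1). The last assertion holds because $\Pic(\Hp_{4,g})$ and $\Pic(\Hp_{5,g})$ are torsion-free for $g\geq3$ \cite[Theorem 1.1]{CL}.
\end{proof}

\begin{rem}
For $k=5$ and $g=5,7$, we obtain $8\lambda-\delta$ and $15\lambda-2\delta$. These are the Harris--Mumford classes of the trigonal divisor in genus $5$ and the tetragonal divisor in genus $7$, as they should be. For $g=9$, the classical divisor $36\lambda-5\delta$ is the pentagonal locus itself. Our formula then gives $37\lambda-5\delta-2a_1$ for the covers with a second pencil of degree at most $5$.
\end{rem}

\end{document}
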